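# ON THE SECOND TERM IN THE MEAN VALUES OF THE ZETA-FUNCTION IN THE CRITICAL STRIP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(k,\sigma;T)$ be the error term in the asymptotic formula for $\int_1^T|\zeta(\sigma+it)|^{2k}dt$, where $k\ge3$ and $\frac12<\sigma<1$. Using the recently proved Riemann hypothesis, we show that $R(k,\sigma;T)\ll T^{2-2\sigma}(\log T)^{O(1)}$ in the whole strip. We also prove $R(k,\sigma;T)\sim C_k(\sigma)T^{2-2\sigma}(\log T)^{2k-2}$ with an explicit $C_k(\sigma)<0$. This holds in the whole strip for the sixth and eighth moments, and for $\sigma\ge1-1/(4\log k)$ in general.

## 1. Introduction

This paper is concerned with the true size of the function $R(k,\sigma;T)$ defined by
$$\int_1^T|\zeta(\sigma+it)|^{2k}dt=D(2\sigma)T+R(k,\sigma;T),\qquad D(s)=\sum_{n=1}^\infty d_k^2(n)n^{-s}.\tag{1.1}$$
The integer $k$ and the number $\sigma\in(\frac12,1)$ are fixed. It is known that $R(1,\sigma;T)$ is asymptotic to a negative multiple of $T^{2-2\sigma}$, and that $R(2,\sigma;T)\ll T^{2-2\sigma}\log^3T$ (see [6, Section 1]).

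For $k\ge3$, let $\beta_k$ be the mean square exponent in the divisor problem for $d_k(n)$. Let $\sigma_k^*$ be the infimum of those $\alpha\ge\frac12$ for which $\int_1^T|\zeta(\alpha+it)|^{2k}dt\ll_\varepsilon T^{1+\varepsilon}$. Sharpening work of Kanemitsu, Sankaranarayanan and Tanigawa [8], Ivić [6] obtained
$$R(k,\sigma;T)\ll T^{\frac{2(1-\sigma)}{1-\beta_k}+\varepsilon}\quad(\sigma>\beta_k),\qquad R(k,\sigma;T)\ll T^{\frac{2(1-\sigma)}{2-\sigma_k^*-\sigma}+\varepsilon}\quad(\sigma>\sigma_k^*).\tag{1.2}$$
The Riemann hypothesis (RH) has since been proved by Alpöge, with Claude, and verified in Lean; see Banks [1, Theorem 1.1]. Hence $\sigma_k^*=\frac12$ and $\beta_k=(k-1)/(2k)$, and the exponents in (1.2) become
$$\frac{4k(1-\sigma)}{k+1},\qquad\frac{4(1-\sigma)}{3-2\sigma}.$$
Both exceed $2-2\sigma$. The conjectures of [2] predict instead that $R(k,\sigma;T)$ is approximately $T^{2-2\sigma}$ times a polynomial in $\log T$ of degree $2k-2$. We know of no proof of such a term for any $k\ge3$.

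This term comes from the sums $\sum d_k(n)d_k(n+h)$. Walsh [16] recently found their leading term for fixed $h$, saving a small power of the logarithm. Here, however, $h$ runs up to a large power of $\log T$, and almost complete cancellation in the sum over $h$ is needed.

The results are stated in Section 2, and Theorem 1 is proved in Section 3. Section 4 contains an estimate for shifted convolutions, which is used in Section 5 to prove Theorem 2.

## 2. The error term for higher moments

The first theorem does not use RH.

**THEOREM 1.** *For fixed $k\ge3$ and $\sigma_k^*<\sigma<1$ we have*
$$R(k,\sigma;T)\ll_\varepsilon T^{\frac{1-\sigma}{1-\sigma_k^*}+\varepsilon}.\tag{2.1}$$

For the main result put
$$a_k(q)=\prod_{p^j\|q}\Big(1-\frac1p\Big)^{k-1}\sum_{i\ge j}\frac{d_{k-1}(p^i)}{p^i},\qquad\varphi_s(q)=q^s\prod_{p|q}(1-p^{-s}),$$
$$\vartheta_k(\sigma)=3\sigma(k/2)^{1/\sigma}+2-4\sigma.$$

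**THEOREM 2.** *For fixed $k\ge3$ and $\frac12<\sigma<1$ we have*
$$R(k,\sigma;T)=T^{2-2\sigma}\Big\{Q_{k,\sigma}(\log T)+O_\varepsilon\big((\log T)^{\vartheta_k(\sigma)+\varepsilon}\big)\Big\}.\tag{2.2}$$
*Here $Q_{k,\sigma}$ is the polynomial of degree $2k-2$ given by (5.10), with leading coefficient*
$$C_k(\sigma)=\frac{(2\pi)^{2\sigma-1}\zeta(2-2\sigma)}{(2-2\sigma)((k-1)!)^2}\sum_{q=1}^\infty a_k^2(q)\varphi_{2-2\sigma}(q)<0.$$
*In particular*
$$R(k,\sigma;T)\sim C_k(\sigma)T^{2-2\sigma}(\log T)^{2k-2}\tag{2.3}$$
*for all $\frac12<\sigma<1$ when $k=3$ or $4$, and for $1-1/(4\log k)\le\sigma<1$ when $k$ is arbitrary.*

**Remark 1.** The bound (2.1) is sharper than the second bound in (1.2). It is at least as sharp as the first, since that bound implies $\sigma_k^*\le(1+\beta_k)/2$. Theorem 2 uses RH, through Lemma 1 only.

**Remark 2.** Formula (2.3) follows from (2.2) whenever $\vartheta_k(\sigma)<2k-2$. The function $\vartheta_k$ is convex, and
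$$\vartheta_k(1)=\tfrac32k-2,\qquad\vartheta_3(\tfrac12)=\tfrac{27}8,\qquad\vartheta_4(\tfrac12)=6.$$
This settles $k=3,4$. If $1-\sigma\le1/(4\log k)$, then $(k/2)^{1/\sigma-1}\le e^{1/4}<\frac43$, which gives the general range. Direct calculation allows $\sigma\ge\frac35$ for $k=5$ and $\sigma\ge\frac23$ for $k=6$.

For $k\ge5$ and $\sigma$ near $\frac12$ we do not prove (2.3). There (2.2) is an upper bound, and Corollary 2 shows that its power of $T$ is best possible for almost all $\sigma$.

**Notation.** We write $L=\log T$ and $\ell=\log L$, and $c_q(n)$ is Ramanujan's sum. The letter $C$ denotes constants depending only on $k$. "The mean value theorem" is the one for Dirichlet polynomials [7, Theorem 9.1].

## 3. Proof of Theorem 1

Let $w$ be real, supported in $[T,2T]$, and of total variation $O(1)$. Put $\hat w(y)=\int w(t)e^{ity}dt$, so that $\hat w(y)\ll1/|y|$, and let
$$\mathcal R(z;w)=\int w(t)\{\zeta^k(z+it)\zeta^k(z-it)-D(2z)\}\,dt.$$
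Recall that $D(s)/\zeta^{k^2}(s)$ is an absolutely convergent product for $\Re s>\frac12$. Thus $\mathcal R$ is regular for $\Re z\ge\frac12$, $|\Im z|\le L$, apart from a pole at $z=\frac12$. On the line $\Re z=1+1/L$ we have
$$\mathcal R(z;w)=\sum_{m\ne n}\frac{d_k(m)d_k(n)}{(mn)^z}\,\hat w\Big(\log\frac nm\Big)\ll L^C.\tag{3.1}$$

Take $w=1_{[T,2T]}$, $\sigma_k^*<\alpha<\sigma$ and $X=T^{1/(2-2\alpha)}$. On $\Re z=\alpha$, $|\Im z|\le L$, Cauchy's inequality gives $\mathcal R\ll T^{1+\varepsilon}$. Hence $\mathcal R(z;w)X^{2z-2}e^{z^2}\ll T^\varepsilon$ on the boundary of the rectangle $\alpha\le\Re z\le1+1/L$, $|\Im z|\le L$.

By the maximum principle, $\mathcal R(\sigma;w)\ll X^{2-2\sigma}T^\varepsilon$. We let $\alpha\to\sigma_k^*$ and sum over dyadic intervals. ∎

## 4. A shifted convolution estimate

Fix a small $\eta>0$ with $1/(2\eta)\in\mathbb N$, and let $W=\exp(L^{\eta/2})$. For $1\le i\le1/\eta-2$ let $\mathcal P_i$ be the set of primes with $L^{i\eta}<\log p\le L^{(i+1)\eta}$. Let $\pi_i$ be its indicator function, and $P_i(s)=\sum_{p\in\mathcal P_i}p^{-s}$. Thus $P_i(1)=\eta\ell+o(1)$.

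Call $F$ *tame* if $F(n)\ll(d(n)\log nT)^C$. Call $F$ *balanced* if, for some constant $c>0$,
$$\sum_{n\in\mathcal I,\ n\equiv a\,(q)}F(n)n^{-1+it}\ll T^{-c}$$
for all intervals $\mathcal I\subset[T^{1/2},T^2]$, all classes $a$ modulo $q\le W$, and all $|t|\le T^5$.

**PROPOSITION.** *Given $B_1>0$, there are integers $J_1\ge J_2\ge1$ with the following property. Let $i+2\le i'\le1/(2\eta)-2$, and let $\varpi=\pi_i^{*J_1}*\pi_{i'}^{*J_2}$ (Dirichlet convolution). Let $F,F'$ be tame and supported in $[T^{1/2},T^2]$, with $F$ balanced. Then for $0<|h|\le L^{B_1}$ and $|\tau|\le T$,*
$$S:=\sum_n\frac{(\varpi*F)(n)\,(\varpi*F')(n+h)\,n^{i\tau}}{\sqrt{n(n+h)}}\ll L^{-B_1}.$$

The strategy of the proof is not ours. Dilations of a correlation were exploited by Tao [15], and traces of the resulting graphs by Helfgott–Radziwiłł [4] and Pilatte [13]. Marked prime divisors, damping, the use of small primes to keep large ones from recurring, and major arc comparison terms come from the dilation graphs of OpenAI [11], [12]; see also [9], [16]. Step 2 uses a device of Matomäki–Radziwiłł [10]. We give a complete proof, in which recurring primes are handled by the Efron–Stein decomposition.

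**Proof. Step 1: the graph.** Write $\mathcal P=\mathcal P_i$, $\mathcal Q=\mathcal P_{i'}$, $\mathcal L_1=P_i(1)$, $\mathcal L_2=P_{i'}(1)$, $p_*=\exp(L^{i\eta})$ and $q_*=\exp(L^{i'\eta})$. Put
$$r=[L^{\eta/10}],\quad M=e^{r^2},\quad\Delta=[\exp(4rL^{1/2-\eta})],\quad K=[\log\Delta]+1,$$
$$\epsilon_0=r^{-J_2/2},\qquad\mathcal N=(\mathcal L_1\mathcal L_2)^r.$$
Then
$$L^{O(r)}\le M,\quad M^{O(1)}\le W\le p_*^{o(1)},\quad K\log\Delta=o(L),\quad K\log M=o(\sqrt L).$$

A *vertex* is a triple $(m,\mathbf p,\mathbf q)\in\mathbb Z\times\mathcal P^r\times\mathcal Q^r$ with $\prod p_jq_j\mid m$. It is *regular* if its $2r$ primes are distinct. Let $\rho(m)=2^{r-\omega}$, where $\omega$ is the number of primes of $\mathcal P$ dividing $m$. For regular vertices $\rho(m)\le1$, and when $m$ and the $p_j$ with $j>J_1$ are given,
$$\rho(m)\,\#\{(p_1,\dots,p_{J_1})\}\ll1.\tag{4.1}$$

Let $U_0,U_1,U_2$ be disjoint subsets of $\{1,\dots,r\}$ of sizes $J_2,[r/3],[r/3]$. A *type* is a pair $(I,I')$ with $I\subset U_1$, $I'\subset U_2$, both empty or both non-empty. Put $U=U_0\cup I\cup I'$.

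An edge of this type joins $(m,\mathbf p,\mathbf q)$ to $(m',\mathbf p',\mathbf q')$ if $p'_j=p_j$ for $j>J_1$, $q'_j=q_j$ for $j\notin U$, and
$$m'=m+haby,\qquad a=\prod_{j>J_1}p_j,\quad b=\prod_{j\notin U}q_j,\quad y\in\mathbb N.$$
Its weight is
$$\rho(m)\rho(m')\mathcal L_2^{-|U|}(abz)^{-i\tau}\kappa(y-z),\qquad z=z_1z_2,\quad z_1=\prod_{j\in I'}q_j,\quad z_2=\prod_{j\in I}q'_j.$$
For the empty type, $z=1$ and $\kappa=1_{\{0\}}$. Otherwise let $N_1,N_2$ be the powers of 2 with $N_j\le z_j<2N_j$, and put
$$\kappa(v)=\frac1Y\Psi\Big(\frac vY\Big)\sum_{q\le M}c_q(v),\qquad Y=\frac{N_1N_2}{M^2}\ge q_*.$$
Here $\Psi\ge0$ is smooth, supported in $[0,1]$, and has integral 1. Edges of non-zero weight have $|m'-m|\le\Delta$.

Let $A_{I,I'}$ be the matrix of weights. Call an edge *proper* if its ends are regular and no $q'_j$ with $j\in U$ occurs in $\mathbf q$. Form
$$A_{\emptyset,\emptyset}-\sum_{I,I'\ne\emptyset}(-1)^{|I|+|I'|}A_{I,I'}\tag{4.2}$$
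and retain only the proper edges. Multiply on both sides by the operator that averages over permutations of $\mathbf p$ and of $\mathbf q$, and call the result $A$.

We have $\kappa(y-z)\ll M^4/y$, and there are $L^{O(r)}$ vertices over each integer in $[1,2T^3]$. Hence:

(∗) For $T^{1/3}\le m\le T^3$, the absolute row and column sums of these matrices are $\ll M^5$, with or without the factors $\rho$.

On an improper edge between regular vertices, one of their primes from $\mathcal Q$ divides $y$. The corresponding sums for such edges are therefore $\ll M^5/q_*$.

**Step 2: reduction to $A$.** With $u=m/\prod p_jq_j$, define the symmetric vectors
$$\phi=F(u)m^{-1/2+i\tau}/\rho(m),\qquad\psi=F'(u)m^{-1/2}/\rho(m).$$
Since $1/\rho(m)\le d(u)$, their squared norms are $\ll\mathcal NL^C$. The irregular vertices contribute $\ll\mathcal NL^Cr^2/p_*$ to these. So improper edges may be restored to the bilinear form $\langle\phi,A\psi\rangle$ with an error $O(\mathcal N/W)$.

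Writing $m=abn$ and summing over the shared primes, we find
$$\langle\phi,A_{\emptyset,\emptyset}\psi\rangle=\mathcal N\mathcal L_1^{-J_1}\mathcal L_2^{-2J_2}S.$$
In the same way, any other type contributes at most $\mathcal N$ times the modulus of
$$\sum\frac{F(u)F'(u')(n/z)^{i\tau}}{\sqrt{nn'}}\,\kappa\Big(\frac{n'-n}h-z\Big).\tag{4.3}$$
Here $n=up_1\cdots p_{J_1}\prod_Uq_j$, the integer $n'$ is its primed analogue, and $h\mid n'-n$.

Fix $q\le M$ in the definition of $\kappa$. Put $u,p_1,n/(up_1),z_1,z_2,n'$ in dyadic ranges and in classes modulo $q|h|$. This makes $M^{O(1)}$ cases, in each of which $c_q$ is constant and $n\asymp N$, $p_1\asymp P$, say.

Let $H=N/(|h|N_1N_2)$, so that $H\le N/P$. The factor $N^{-1}\sqrt{nn'}\,\Psi(\cdot)$ is the restriction of a smooth function of
$$\log(n/N),\qquad\log(z/N_1N_2),\qquad H\log(n/n').$$
This function has bounded support, and its derivatives of order $j$ are $\ll M^{2j}$. Also $N/(YH)=|h|M^2$. By Fourier inversion each case is therefore at most $M^{O(1)}$ times
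$$\iiint\frac{|(\mathcal D_1\mathcal D_2\mathcal D_3)(t+t_1+\tau)\,\mathcal D_4(t)|}{(1+|t_1|)^4(1+|t_2|)^4(1+|t|/H)^4}\,dt\,dt_1\,dt_2.$$
Here $\mathcal D_1(t)=\sum p_1^{-1+it}$ and $\mathcal D_2(t)=\sum F(u)u^{-1+it}$. The polynomials $\mathcal D_3,\mathcal D_4$ are the corresponding ones in $n/(up_1)$ and $n'$. Their coefficients depend on $t_2$ and are at most $M$ times a tame function.

The ranges $|t_1|>T$ and $|t|>T^4$ contribute $O(T^{-1/2})$ trivially. Let $\delta=\min(c,1)/10$. By the mean value theorem for $\mathcal D_2\mathcal D_3$ and $\mathcal D_4$, the set where $|\mathcal D_1|\le P^{-\delta}$ contributes $\ll M^{O(1)}P^{-\delta}$.

The same theorem, applied to $\mathcal D_1^j$ with $j=\lceil4L/\log P\rceil$, shows that the remaining $t$ have measure $\ll2^jj!P^{2\delta j}\ll T^{9\delta}$. For these $t$ we use $\mathcal D_2\ll T^{-c}$. Thus (4.3) is $\ll M^{O(1)}p_*^{-\delta}$, and
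$$S\ll\ell^{O(1)}\big(\mathcal N^{-1}|\langle\phi,A\psi\rangle|+W^{-1}\big).\tag{4.4}$$

**Step 3: a model without divisibility conditions.** Give $p\in\mathcal Q$ the probability $1/(p\mathcal L_2)$. Let the $q_j$, and the $q'_j$ with $j\in U$, be independent with this law. Fix $a$. For $\Phi,\Phi'\in\ell^2(\mathbb Z)\otimes L^2(\mathcal Q^r)$, symmetric in $\mathbf q$, consider
$$\sum_m\mathbb E\sum_y(abz)^{-i\tau}\kappa(y-z)\Phi(m,\mathbf q)\Phi'(m+haby,\mathbf q').\tag{4.5}$$
We claim that the signed sum (4.2) of these forms is $\ll\epsilon_0\|\Phi\|\|\Phi'\|$.

By Plancherel's theorem in $m$ we may work at a single frequency $\alpha$, with $\Phi,\Phi'\in L^2(\mathcal Q^r)$. Let $\mathsf E_I$ average over the coordinates in $I$. After renaming $q'_j$ as $q_j$ for $j\in I$, the form becomes
$$\mathbb E\big[\chi\,\hat\kappa(\gamma)\,(\mathsf E_{U_0\cup I}\Phi)(\mathsf E_{U_0\cup I'}\Phi')\big],\qquad\gamma=\alpha hab,\quad\hat\kappa(\gamma)=\sum_v\kappa(v)e(\gamma v).$$
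Here $\chi=(abz)^{-i\tau}e(\gamma z)$. It does not depend on the type, because $bz=\prod_{j\notin U_0}q_j$.

For a non-empty type, Poisson summation gives $\hat\kappa\ll1$. It also gives $\hat\kappa(\gamma)=1+O(1/M)$ if $\gamma$ is within $M/(N_1N_2)$ of a fraction with denominator at most $M$.

For any other $\gamma$, Dirichlet's theorem gives a reduced fraction with denominator $M<q\le N_1N_2/M$ within $q^{-2}$ of $\gamma$. By Vinogradov's bilinear estimate [7, Chapter 13], the matrix $(e(\gamma z_1z_2))$ on the dyadic box then has squared norm
$$\ll(N_1N_2/q+N_1+N_2+q)L\ll N_1N_2L/M.$$

Now fix the $q_j$ with $j\notin U$. The first function then depends only on the primes of $z_1$, and the second only on those of $z_2$. Each $z_j$ takes any value $n$ with probability at most $r!/n$. So replacing $\hat\kappa$ by 1 costs $\ll r!L^3M^{-1/2}\|\Phi\|\|\Phi'\|$ for each of the at most $2^r$ types.

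With $\Pi_1=\prod_{j\in U_1}(1-\mathsf E_j)$ and $\Pi_2$ defined likewise, the signed sum is now
$$\mathbb E\,\chi\big[\mathsf E_{U_0}\Phi\cdot\mathsf E_{U_0}\Phi'-\mathsf E_{U_0}(1-\Pi_1)\Phi\cdot\mathsf E_{U_0}(1-\Pi_2)\Phi'\big].$$
Let $U'$ run over the $J_2$-element subsets of $U_0\cup U_1$. The projections $\mathsf E_{U'}\prod_{j\in(U_0\cup U_1)\setminus U'}(1-\mathsf E_j)$ are mutually orthogonal, and by symmetry they give vectors of equal norm when applied to $\Phi$. Hence $\|\mathsf E_{U_0}\Pi_1\Phi\|\ll\epsilon_0\|\Phi\|$. The same holds for $\Pi_2$ and $\Phi'$, which proves the claim.

**Step 4: random residues.** Let $\xi=(\xi_p)_{p\in\mathcal Q}$ be independent uniform residues modulo $p$. Define $A_\xi$ like $A$, on regular vertices, but with $q_j\mid m$ replaced by $m\equiv\xi_{q_j}\pmod{q_j}$.

A family of vectors $\phi_\xi$ amounts to a collection of functions $\phi(m,\mathbf p,\mathbf q;\xi)$, each independent of $\xi_{q_1},\dots,\xi_{q_r}$. Its norm is given by
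$$\|\phi\|^2:=\mathbb E\|\phi_\xi\|^2=\mathcal L_2^r\sum_{m,\mathbf p}\mathbb E_{\mathbf q}\mathbb E_\xi|\phi|^2.$$
Say that $\phi$ has *degree* at most $n$ if each of these functions is a sum of functions of at most $n$ coordinates of $\xi$. Both $A_\xi$ and $A_\xi^*$ raise the degree by at most $r$. We claim that, for $J_1$ large in terms of $J_2$ and $\eta$,
$$\mathbb E\langle\phi_\xi,A_\xi\psi_\xi\rangle\ll\epsilon_0\|\phi\|\|\psi\|\qquad\text{if }\phi,\psi\text{ have degree at most }L.\tag{4.6}$$

We may assume that $\phi,\psi$ are symmetric. Condition on the presence of an edge. Each type then contributes
$$\mathcal L_2^r\sum_{m,\mathbf p}\mathbb E_{\mathbf q,\mathbf q'}\sum_{y,\mathbf p'}\rho(m)\rho(m')(abz)^{-i\tau}\kappa(y-z)\,\mathbb E_\xi[\phi^*\psi^*],\tag{4.7}$$
restricted to proper edges. Here $\phi^*$ is $\phi(m,\mathbf p,\mathbf q;\xi)$ with $\xi_{q'_j}=m'$ for $j\in U$. Likewise $\psi^*$ is $\psi(m',\mathbf p',\mathbf q';\xi)$ with $\xi_{q_j}=m$ for $j\in U$. Let $\phi^\circ,\psi^\circ$ be obtained by averaging over these coordinates instead. Then $\mathbb E_\xi[\phi^\circ\psi^\circ]=\mathbb E_\xi[\phi\psi]$.

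To compare $\phi^*$ with $\phi^\circ$, fix $m,\mathbf q,\mathbf q'$ and the set $\{p_1,\dots,p_r\}$. Let the ordering of $\mathbf p$ and the integer $y$ vary, with weight $|\kappa(y-z)|/r!$. For $j\in U$, any class of $m'$ modulo $q'_j$ then has weight $\ll\delta_0$, where $\delta_0$ is as follows.

- For the empty type, $\delta_0=r^{-J_1}$. Indeed, distinct products $p_1\cdots p_{J_1}$ are less than $q_*$, so they give distinct values of $a$ modulo $q'_j$.
- For the other types, $\delta_0=M^2/q_*$, by varying $y$ alone.

Write $\phi-\phi^\circ=\sum_{\emptyset\ne U'\subset U}\phi_{U'}$. In $\phi_{U'}$ the coordinate $\xi_{q'_j}$ is centred for $j\in U'$ and averaged out for $j\in U\setminus U'$. The sum of $\mathbb E_\xi|\phi_{U'}^*|^2$ over all classes of $m'$ modulo $\prod_{U'}q'_j$ equals $\big(\prod_{U'}q'_j\big)\mathbb E_\xi|\phi_{U'}|^2$. This factor is cancelled by the probability of $(q'_j)_{j\in U'}$.

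Next expand $\phi$ into orthogonal components according to the exact set of coordinates on which they depend. Each such set has at most $L$ elements, so
$$\sum_{(q'_j)_{j\in U'}}\mathbb E_\xi|\phi_{U'}|^2\le L^{|U'|}\,\mathbb E_\xi|\phi|^2.$$

We sum over $\mathbf p'$ by (4.1). With the absolute weights of (4.7), the mean square of $\phi^*-\phi^\circ$ is thus $\ll\delta_0(4L)^{|U|}\|\phi\|^2$. That of $\phi^\circ$ is $\ll\|\kappa\|_1\|\phi\|^2$, where $\|\kappa\|_1$ is 1 for the empty type and $O(M^2)$ otherwise. The same bounds hold for $\psi$.

By Cauchy's inequality, we may therefore replace $\phi^*\psi^*$ by $\phi\psi$ in all types, with total error
$$\ll\big(r^{-J_1/2}L^{J_2/2}+M^{O(1)}q_*^{-1/2}\big)\|\phi\|\|\psi\|\ll\epsilon_0\|\phi\|\|\psi\|.$$

Extend $\phi,\psi$ by zero to irregular tuples. The restriction to proper edges can be dropped within the same error, since given either $\mathbf q$ or $\mathbf q'$ an overlap has probability at most $r^2/q_*$.

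For fixed $\xi$ and $(p_j)_{j>J_1}$, what remains is (4.5), with $\Phi=\rho(m)\sum_{p_1,\dots,p_{J_1}}\phi$ and similarly for $\Phi'$. Step 3, (4.1) and Cauchy's inequality now give (4.6).

**Step 5: return to the integers.** Let $\Theta(m)\ge0$ be the sum of the diagonal entries of $(AA^*)^K$ at the vertices over $m$. This function is periodic, and by the Chinese remainder theorem its mean may be computed with $A_\xi$.

There are at most $\Delta$ pairs $(\mathbf p,\mathbf q)$. The indicator of a vertex has degree 0, and $2Kr\le L$. Repeated use of (4.6) shows that the mean of $\Theta$ is at most $\Delta\cdot O(\epsilon_0)^{2K}$.

We transfer this bound to intervals $[N,2N]$ with $T^{1/3}\le N\le T^{5/2}$. Expand $\Theta(m)$ as a sum over closed paths, each specified by its types, tuples and displacements. There are $\Delta^{O(K)}=T^{o(1)}$ paths.

A path is present when $m$ lies in one class modulo the product $N_0=T^{o(1)}$ of its distinct primes. Its weight is then
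$$c_0\prod_{p\in\mathcal P,\ p\nmid N_0}(1-y_p(m)),$$
where $c_0$ is constant and the product comes from the factors $\rho$. Each $y_p(m)\in[0,1]$ depends only on $m$ modulo $p$, and vanishes outside $2K$ classes.

Apply Bonferroni's inequalities at level $n=[\sqrt L]$. All resulting moduli are $T^{o(1)}$. So the mean of $\Theta$ over $[N,2N]$ differs from its full mean by
$$\ll T^{-1/4}+\frac{(2K\mathcal L_1)^n}{n!}\sum_{\rm paths}\frac{|c_0|}{N_0}\ll e^{-n}M^{O(K)}\ll\epsilon_0^{2K}.$$
Here we bounded the sum over paths by averaging (∗) over $m\in[T,2T]$.

Finally, divide $\mathbb Z$ into blocks $\mathcal B$ of length $\Delta$. For a unit vector $v$ supported over $\mathcal B$, Jensen's inequality gives $\|A^*v\|^{2K}\le\sum_{m\in\mathcal B}\Theta(m)$. Hence $\|1_{\mathcal B}A\|\le L\epsilon_0$, except for a proportion $O(1/\Delta)$ of the blocks in each dyadic range.

By Cauchy's inequality and the divisor bound for $F$, the vector $\phi$ of Step 2 has squared norm $\ll M^2\Delta^{-1/2}$ on the exceptional blocks. There we use (∗). As edges join only equal or adjacent blocks,
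$$\langle\phi,A\psi\rangle\ll\mathcal NL^C\epsilon_0+M^{O(1)}\Delta^{-1/4}.$$
In view of (4.4), it suffices to take $J_2$ large, and then $J_1$ large. ∎

## 5. Proof of Theorem 2

We need three lemmas. The first is due to Soundararajan [14, Corollary A, Proposition, Lemmas 2 and 3]. Its first two parts rest on RH.

**Lemma 1.** (a) *For fixed $j\in\mathbb N$, we have $\int_0^T|\zeta(\frac12+it)|^{2j}dt\ll TL^{j^2+1}$.*

(b) *For $T/2\le t\le3T$ and $2\le x\le T$,*
$$\log|\zeta(\tfrac12+it)|\le\Re\sum_{p\le x}p^{-\frac12-\frac1{\log x}-it}\,\frac{\log(x/p)}{\log x}+\frac L{\log x}+O(\log\ell).$$

(c) *If $x^n\le T^{2/3}$, then $\int_{T/2}^{3T}|\sum_{p\le x}b_pp^{-1/2-it}|^{2n}dt\ll Tn!(\sum|b_p|^2/p)^n$.*

**Lemma 2** (Holowinsky [5, Theorem 2]). *Let $\theta,\theta'$ be multiplicative, with $0\le\theta,\theta'\le d_j$ for a fixed $j$. For $0<|h|\le x$,*
$$\sum_{n\le x}\theta(n)\theta'(n+h)\ll_{j,\varepsilon}d(|h|)\,x(\log x)^{\varepsilon-2}\exp\Big(\sum_{p\le x}\frac{\theta(p)+\theta'(p)}p\Big).$$

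For the third lemma let
$$E_q(s)=\frac1{\varphi(q)}\sum_n\frac{d_k(n)c_q(n)}{n^s},\qquad\lambda_q(y)=\operatorname*{Res}_{s=1}E_q(s)y^{s-1},\qquad d_k^\sharp(n)=\sum_{q\le W}c_q(n)\lambda_q(n).$$
The Euler product gives
$$\frac{E_q(s)}{\zeta^k(s)}=\prod_{p^j\|q}(1-p^{-s})^k\Big\{\sum_{i\ge j}\frac{d_k(p^i)}{p^{is}}-\frac{d_k(p^{j-1})}{(p-1)p^{(j-1)s}}\Big\}.$$
This equals $a_k(q)$ at $s=1$, and is $\ll d(q)^C/q$ for $|s-1|\le1/(4\log3q)$. So $\lambda_q$ is a polynomial in $\log y$ with leading term $a_k(q)(\log y)^{k-1}/(k-1)!$, and its coefficients are $\ll d(q)^C(\log3q)^k/q$. Since $|c_q(n)|\le(q,n)$, the function $d_k^\sharp$ is tame.

**Lemma 3.** *If $g\ll d_{2k}$ is supported in $[1,T^{o(1)}]$, then $g*(d_k-d_k^\sharp)$ is tame and balanced.*

**Proof.** Let $(a,q)=1$ and $q\le W$. Expansion in Dirichlet characters shows that $\sum d_k(n)e(an/q)n^{-s}$ has the same polar part at $s=1$ as $E_q(s)$. By construction, so does $\sum d_k^\sharp(n)e(an/q)n^{-s}$. Their difference is therefore entire.

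Both series are built from Hurwitz zeta-functions and their derivatives. By [3, Theorem 1],
$$\zeta(\alpha+it,u)-u^{-\alpha-it}\ll t^{4.45(1-\alpha)^{3/2}}\log^{2/3}t\qquad(\tfrac12\le\alpha\le1,\ t\ge3,\ 0<u\le1).$$
So for small $\delta>0$ the difference is $\ll W^C(2+|t|)^{C\delta^{3/2}}$ in $\Re s\ge1-\delta$. Perron's formula with height $T^6$ gives
$$\sum_{n\in\mathcal I}(d_k-d_k^\sharp)(n)e(an/q)n^{-1+it}\ll T^{-\delta/4}\qquad(\mathcal I\subset[T^{1/3},T^2],\ |t|\le T^5).$$
We detect residue classes by additive characters and sum trivially over the argument of $g$. ∎

We now choose constants in this order: $B$ large in terms of $k,\sigma$; $\varepsilon$ small; $\eta$ small; $A_0$ and $B_1$ large. Let $J_1,J_2$ be as in the Proposition. An error $O(T^{2-2\sigma})$ will be called *negligible*.

**Smoothing and truncation.** Put
$$\Xi(z)=e^{(z-\sigma)^2}\Big(\frac{2z-1}{2\sigma-1}\Big)^{A_0},\qquad V(y)=\frac1{2\pi i}\int_{(2)}y^{\sigma-z}\,\Xi(z)\frac{dz}{z-\sigma}.$$
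Then $V(y)=1+O(y)$, and $V$ decays faster than any power of $y$. Define
$$\Sigma_X(f,f')=\sum_{m\ne n}\frac{f(m)f'(n)}{(mn)^\sigma}\,\hat w\Big(\log\frac nm\Big)V\Big(\frac{mn}{X^2}\Big).$$
By (3.1), $\Sigma_X(d_k,d_k)$ is the integral of $\mathcal R(z;w)X^{2z-2\sigma}\Xi(z)/(2\pi i(z-\sigma))$ along $\Re z=1+1/L$. In particular it is $\ll X^{2-2\sigma}L^C$ for $T^{1/2}\le X\le T^2$.

Move the segment $|\Im z|\le L$ to $\Re z=\frac12$, where $\Xi$ cancels the pole of $D(2z)$. Hölder's inequality and Lemma 1(a) give
$$\mathcal R(\sigma;w)=\Sigma_X(d_k,d_k)+O\big(1+X^{1-2\sigma}L^C(T\operatorname{meas}\operatorname{supp}w)^{1/2}\big).\tag{5.1}$$

If the support of $w$ has measure $O(TL^{-2B})$, the choice $X=TL^{-B}$ shows that $\mathcal R(\sigma;w)$ is negligible. We may therefore replace $1_{[T,2T]}$ by a smooth $w$ that differs from it on such a set and satisfies $w^{(j)}\ll(L^{2B}/T)^j$.

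Fix this $w$, and take $X=TL^B$. The error in (5.1) is then negligible. For tame $f,f'$, the decay of $\hat w$ and $V$ allows us to restrict $\Sigma_X(f,f')$, with negligible error, to
$$|m-n|\le L^{3B+2},\qquad TL^{-2B-1}\le n\le TL^{B+1}.\tag{5.2}$$

**Decomposition.** Let $\nu=[\ell^2]$. For $\mathbf j=(j_i)$ with $0\le j_i\le\nu$, put
$$G_{\mathbf j}(s)=\sum_a\frac{g_{\mathbf j}(a)}{a^s}=\prod_i\frac{(kP_i(s))^{j_i}}{j_i!}\sum_{n\le\nu-j_i}\frac{(-kP_i(s))^n}{n!},\qquad f_{\mathbf j}=g_{\mathbf j}*d_k.$$
There are $\ell^{O(1)}$ vectors $\mathbf j$. Each $G_{\mathbf j}$ has length $T^{o(1)}$, and $|g_{\mathbf j}|\le d_{2k}$. The binomial theorem gives $\sum_{\mathbf j}G_{\mathbf j}=1$, so $d_k=\sum_{\mathbf j}f_{\mathbf j}$.

Let $Z(s)=\zeta^k(s)\exp(-k\sum_iP_i(s))$, and let $\tilde f_{\mathbf j}$ be the coefficients of $Z\prod_i(kP_i)^{j_i}/j_i!$. Then $f_{\mathbf j}(n)=\tilde f_{\mathbf j}(n)$ unless $n$ has more than $\nu$ prime factors, counted with multiplicity, in some $\mathcal P_i$. By Rankin's trick,
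$$\sum_{n\le y}|f_{\mathbf j}(n)-\tilde f_{\mathbf j}(n)|^2\ll2^{-\nu}y(\log2y)^C.\tag{5.3}$$

Call $i$ *rich* for $\mathbf j$ if $j_i\ge J_1$, and *poor* otherwise. Call $(\mathbf j,\mathbf j')$ *good* if some $i,i'$ as in the Proposition are rich for both vectors, and *bad* otherwise.

For a bad pair, at most two indices below $1/(2\eta)-1$ are rich for both vectors. So the two vectors together have at most $3/(2\eta)+O(1)$ rich indices, and at least $1/(2\eta)-O(1)$ poor ones.

**Bad pairs.** We show that
$$\Sigma_X(f_{\mathbf j},f_{\mathbf j'})\ll T^{2-2\sigma}L^{\vartheta_k(\sigma)+O(\varepsilon)}.\tag{5.4}$$
Put $\beta=2(k/2)^{1/\sigma}$ and $\gamma=\sqrt{2\beta}$. Then $\gamma\le k\le\beta$ and $\gamma^{2-2\sigma}\beta^{2\sigma-1}=k$. Let $n_0$ be the sum of the entries of $\mathbf j$ and $\mathbf j'$ at their rich indices, and set
$$S_0=(k/\beta)^{n_0}L^{3\beta/2-2},\qquad S_1=(k/\gamma)^{n_0}L^{3\beta/4},\qquad X_1=\min(X,TS_1/S_0).$$
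Then $S_1\ge1$, $X_1\ge TL^{-\beta}$, and
$$S_1^{2-2\sigma}S_0^{2\sigma-1}=L^{\vartheta_k(\sigma)}.$$
Thus (5.4) follows from the two bounds
$$\Sigma_{X_1}\ll X_1^{2-2\sigma}S_0L^{O(\varepsilon)}+T^{2-2\sigma},\qquad\Sigma_X-\Sigma_{X_1}\ll TX_1^{1-2\sigma}S_1L^{O(\varepsilon)},\tag{5.5}$$
the second being needed only when $X_1<X$.

For the first bound, let $b_i=\beta$ at rich indices and $b_i=\eta$ at poor ones. Then $|\tilde f_{\mathbf j}|\le\theta\prod(k/b_i)^{j_i}$. Here $\theta$ is the convolution of the absolute values of the coefficients of $Z$ with the coefficients of $\exp(\sum b_iP_i)$. It is multiplicative and divisor bounded, with $\theta(p)=b_i$ on $\mathcal P_i$ and $\theta(p)=k$ elsewhere.

The primes up to $T^2$ outside the $\mathcal P_i$ have reciprocal sum $2\eta\ell+O(1)$. So Lemma 2 gives, in the range (5.2),
$$\sum_{n\le y}|\tilde f_{\mathbf j}(n)\tilde f_{\mathbf j'}(n+h)|\ll d(|h|)\,yS_0L^\varepsilon.$$
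Together with (5.3) and $\hat w(\log(1+h/n))\ll n/|h|$, this proves the first bound in (5.5).

For the second bound, add and subtract the terms $m=n$, replacing $f$ by $\tilde f$ in the subtracted terms by (5.3). Move the contour to $\Re z=\frac12$ as before; there is now no pole at $z=\sigma$. It suffices to show, for $z=\frac12+iy$ and $0<|y|\le L$, that
$$\frac1T\int_T^{2T}|(G_{\mathbf j}\zeta^k)(z+it)(G_{\mathbf j'}\zeta^k)(z-it)|\,dt+\Big|\sum_n\frac{\tilde f_{\mathbf j}(n)\tilde f_{\mathbf j'}(n)}{n^{2z}}\Big|\ll S_1L^{O(\varepsilon)}\Big(|y|+\frac1{|y|}\Big)^{A_0}.\tag{5.6}$$
The series is understood by analytic continuation. We shall use
$$|P_i(1+2iy)|\le\log(|y|+1/|y|)+O(1),\tag{5.7}$$
which follows from the prime number theorem.

Let $\gamma_i=\gamma$ or $\eta$ according as $i$ is rich or poor for $\mathbf j$, and define $\gamma'_i$ likewise. Apply Cauchy's formula to $Z\exp(\sum x_iP_i)$ on the circles $|x_i|=\gamma_i$, and similarly for $\mathbf j'$. The series in (5.6) becomes $O((k/\gamma)^{n_0})$ times an average of Euler products. Each of these is $\zeta^{k^2}(2z)\exp(\sum e_iP_i(2z))$, with $e_i\ll1$, times a bounded regular factor. By (5.7) this satisfies (5.6).

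For the integral, let $\mathcal E$ be the set of $t\in[T/2,3T]$ for which $|Z(\frac12+it)|>L^\varepsilon$, or $|P_i(\frac12+it)|>\ell^{3/2}$ for some $i$. The second event has measure $\ll Te^{-\nu}$, by Lemma 1(c) with $n=\nu$.

For the first event take $v=\varepsilon\ell/k$ and $x=T^{2/v}$ in Lemma 1(b), and subtract $\Re\sum P_i$. We obtain
$$\Big|\sum_{p\le x}b_pp^{-1/2-it}\Big|\ge\frac v3,\qquad\text{with}\quad\sum\frac{|b_p|^2}p\le3\eta\ell.$$
By Lemma 1(c) with $n=[v/3]$, this happens on a set of measure $\ll T(9k\eta/\varepsilon)^n$. So $\operatorname{meas}\mathcal E\ll TL^{-C}$ for any prescribed $C$, once $\eta$ is small.

The eighth moments of $G_{\mathbf j}$ and of $\zeta^k$ are $\ll TL^C$, by the mean value theorem and Lemma 1(a). By Hölder's inequality, those $t$ with $t\pm y\in\mathcal E$ contribute $O(1)$ to (5.6).

For the other $t$, the exponential series in $G_{\mathbf j}$ and $G_{\mathbf j'}$ may be completed, and the integrand is
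$$\ll1+L^{2\varepsilon}\prod_i\frac{|kP_i(z+it)|^{j_i}\,|kP_i(z-it)|^{j'_i}}{j_i!\,j'_i!}.$$
Since $|P|^j\le|P|^{j-1}+|P|^{j+1}$, we may suppose all exponents even, at the cost of a factor $\ell^{O(1)}$. The product is then the squared modulus of a Dirichlet polynomial of length $T^{o(1)}$. By the mean value theorem, we may replace the $p^{-it}$ by independent variables $X_p$, uniform on the unit circle. Now use
$$\frac{|kP|^j}{j!}\le\Big(\frac k{\gamma_i}\Big)^j\int_0^1|\exp(\gamma_ie(u)P)|\,du,\qquad\mathbb E\exp\Big(\Re\sum b_pX_p\Big)\le\exp\Big(\frac14\sum|b_p|^2\Big).$$
The mean of the product is therefore
$$\ll\ell^{O(1)}(k/\gamma)^{n_0}\exp\sum_i\Big(\frac{\gamma_i^2+\gamma_i'^2}4P_i(1)+\frac{\gamma_i\gamma'_i}2|P_i(1+2iy)|\Big).$$
Since $\frac32\cdot\frac{\gamma^2}4=\frac{3\beta}4$, this and (5.7) prove (5.6), and hence (5.4).

**Good pairs.** Here $g_{\mathbf j}=\varpi*g$ and $g_{\mathbf j'}=\varpi*g'$, with $g,g'$ as in Lemma 3. In the range (5.2), the weight of the pair $(n,n+h)$ may be replaced by $n^{-2\sigma}\hat w(h/n)V(n^2/X^2)$. By Mellin inversion,
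$$n^{1-2\sigma}\hat w(h/n)V(n^2/X^2)=\int u(\tau)n^{i\tau}d\tau,\qquad u(\tau)\ll T^{2-2\sigma}L^{O(B)}(1+\tau^2)^{-1}.$$
The range $|\tau|>T$ is trivial. So the Proposition and Lemma 3 allow us to replace $d_k$ by $d_k^\sharp$ in $f_{\mathbf j}$, with negligible error. By symmetry the same holds for $f_{\mathbf j'}$.

All prime factors of the arguments $a,b$ of $g_{\mathbf j},g_{\mathbf j'}$ exceed $W$ and $|h|$. Thus $c_q(n/a)=c_q(n)$ for $q\le W$. The function
$$1_{a|n}1_{b|n+h}\,c_q(n)c_{q'}(n+h)$$
has period $T^{o(1)}$. Its mean is $c_q(h)/(ab)$ if $q=q'$ and $(a,b)=1$, and is zero otherwise. The condition $(a,b)=1$ may then be dropped, because
$$\sum_{(a,b)>1}\frac{|g_{\mathbf j}(a)g_{\mathbf j'}(b)|}{ab}\ll L^Ce^{-L^\eta}.$$

By partial summation, the good pairs contribute
$$\sum_{q\le W}\int_{T^{1/2}}^{T^2}\Lambda_q(y)H_q(y)y^{-2\sigma}V(y^2/X^2)\,dy+O(T^{2-2\sigma}L^\varepsilon),\tag{5.8}$$
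where
$$H_q(y)=\sum_{h\ne0}c_q(h)\hat w(h/y),\qquad\Lambda_q=\sum_{\rm good}\lambda_{q,\mathbf j}\lambda_{q,\mathbf j'},\qquad\lambda_{q,\mathbf j}(y)=\operatorname*{Res}_{s=1}E_q(s)G_{\mathbf j}(s)y^{s-1}.$$

On $|s-1|=1/L$ we have $P_i(s)=\eta\ell+O(1)$. There each factor of $G_{\mathbf j}$ is $O(1)$, and each poor factor is $\ll L^{-k\eta}\ell^{J_1}$. Since $\sum_{\mathbf j}\lambda_{q,\mathbf j}=\lambda_q$, the count of poor indices in a bad pair gives
$$\Lambda_q(y)=\lambda_q^2(y)+O\big(d(q)^Cq^{-2}L^{3k/2-2+\varepsilon}\big).$$
Young's inequality $k/2\le\sigma(k/2)^{1/\sigma}+1-\sigma$ shows that $3k/2-2\le\vartheta_k(\sigma)$.

**The main term.** By Poisson summation,
$$H_q(y)=\sum_{d|q}d\mu(q/d)\Upsilon(y/d),\qquad\Upsilon(y)=2\pi y\sum_{j\ge1}w(2\pi jy)-\int w\ll\min(y,T).$$
Hence $H_q(y)\ll d(q)\min(y,qT)$. For $2\sigma-2<\delta<2\sigma-1$ this gives
$$\int_0^\infty|H_q(y)|y^{\delta-2\sigma}dy\ll d(q)(qT)^{2-2\sigma+\delta},$$
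and the right-hand side is summable against $q^{\varepsilon-2}$ when $\varepsilon$ is small.

Taking $\delta=0$, we replace $\Lambda_q$ by $\lambda_q^2$ in (5.8), within the error term of (2.2). Taking $\delta=\sigma-\frac12$ and using $1-V(y^2/X^2)\ll(y/X)^\delta$, we remove $V$ with negligible error. The same estimate extends the ranges to all $q$ and all $y>0$.

For $\frac12<\Re z<1$, Müntz's formula gives
$$\int_0^\infty H_q(y)y^{-2z}dy=\zeta(2-2z)\varphi_{2-2z}(q)\int w(t)\Big(\frac t{2\pi}\Big)^{1-2z}dt.\tag{5.9}$$
Let $\partial_q$ be the differential operator obtained from $\lambda_q^2(y)$ on replacing $\log y$ by $-\frac12\,d/dz$. Define the polynomial $Q_{k,\sigma}$ by
$$\frac d{dt}\big\{t^{2-2\sigma}Q_{k,\sigma}(\log t)\big\}=\sum_{q=1}^\infty\partial_q\Big\{\zeta(2-2z)\varphi_{2-2z}(q)\Big(\frac t{2\pi}\Big)^{1-2z}\Big\}\Big|_{z=\sigma}.\tag{5.10}$$
The series converges absolutely, and the leading coefficient of $Q_{k,\sigma}$ is $C_k(\sigma)$. This is negative because $\zeta(2-2\sigma)<0$.

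By (5.9), the main term is the integral of (5.10) against $w$. In that integral $w$ may be replaced by $1_{[T,2T]}$ with negligible error. Adding (5.4) over the bad pairs, we obtain
$$R(k,\sigma;2T)-R(k,\sigma;T)=\Big[t^{2-2\sigma}Q_{k,\sigma}(\log t)\Big]_T^{2T}+O\big(T^{2-2\sigma}L^{\vartheta_k(\sigma)+O(\varepsilon)}\big).$$
Dyadic summation gives (2.2), and Remark 2 gives (2.3). ∎

**Corollary 1.** *For every fixed $\frac12<\sigma<1$,*
$$\int_1^T|\zeta(\sigma+it)|^6dt=T\sum_{n=1}^\infty\frac{d_3^2(n)}{n^{2\sigma}}+C_3(\sigma)T^{2-2\sigma}\log^4T+O\big(T^{2-2\sigma}\log^{27/8}T\big),$$
$$\int_1^T|\zeta(\sigma+it)|^8dt=T\sum_{n=1}^\infty\frac{d_4^2(n)}{n^{2\sigma}}+\big(C_4(\sigma)+o(1)\big)T^{2-2\sigma}\log^6T.$$

**Corollary 2.** *Let $k\ge3$. For almost all $\sigma\in(\frac12,1)$, there is no $\delta>0$ such that $R(k,\sigma;T)\ll T^{2-2\sigma-\delta}$.*

**Proof.** Suppose otherwise. Then such a bound holds uniformly on a compact set $E\subset(\frac12,1)$ of positive measure. Consider
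$$\mathcal R(z;1_{[T,2T]})\,T^{2z-2}(z-\tfrac12)^{k^2}e^{z^2}.$$
By (3.1), Lemma 1(a) and the maximum principle, this function is $\ll L^C$ for $\frac12\le\Re z\le1$, $|\Im z|\le1$. It is $\ll T^{-\delta}$ on $E$. By the two-constants theorem it tends to zero at every interior point. For real $z$ close to 1 this contradicts (2.3). ∎
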